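\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Aut}{{\rm Aut}\,}
\newcommand{\adj}{{\rm adj}\,}
\newenvironment{pf}{\noindent{\sl Proof.}}{\hfill$\square$\medskip}

\title{Finite simple groups and edge-transitive maps:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Starting from the known results for regular and chiral maps, Jones determined which non-abelian finite simple groups occur as automorphism groups in each of the $14$ classes of edge-transitive maps. We prove his theorem from the same starting point, with two elementary lemmas in place of the character theory, counting estimates and computer search.
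\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short proof of Theorem~\ref{main}, due to Jones~\cite{Jon21} (see also~\cite{Jon16}), which says which simple groups act as the full automorphism groups of edge-transitive maps of each kind. We first recall the earlier work on which it rests. Throughout, `simple group' means non-abelian finite simple group, and the notation is that of the ATLAS~\cite{ATLAS}.

Graver and Watkins~\cite{GW} divided the edge-transitive maps into $14$ classes. For a class $T$, let $\G(T)$ be the set of groups isomorphic to $\Aut\M$ for some $\M\in T$. A group lies in $\G(T)$ when it has generators satisfying certain relations and admitting none of a few `forbidden' automorphisms (see \S\ref{classes}). For two of the classes the resulting question about simple groups has a long history of its own.

Class $1$ consists of the regular maps, and here the question is Problem~7.30 of the Kourovka Notebook. It was answered by Nuzhin, Mazurov and others~\cite{Maz,Nuz90,Nuz92,Nuz97}. The exceptions $U_4(3)$ and $U_5(2)$ were noticed later by Ma\v caj (see~\cite{Jon21,Nuz19}).

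\begin{thm}\label{regular}
The simple groups which are not generated by three involutions, two of them commuting, are exactly
\[L_3(q),\ U_3(q),\ L_4(2^e),\ U_4(2^e),\ U_4(3),\ U_5(2),\ A_6,\ A_7,\ M_{11},\ M_{22},\ M_{23},\ McL.\]
\end{thm}

Class $2^P{\rm ex}$ consists of the orientably regular chiral maps. The existence part of the next theorem is due to Leemans and Liebeck~\cite{LL}. For the exceptions see~\cite{Macb,Sin} for $L_2(q)$, \cite{BC} for $L_3(q)$ and $U_3(q)$, and~\cite{HHL} for $A_7$.

\begin{thm}\label{chiral}
A simple group has generators $s$ and $t$, with $t$ an involution and with no automorphism inverting both, if and only if it is not one of $L_2(q)$, $L_3(q)$, $U_3(q)$ and $A_7$.
\end{thm}

An element is {\em strongly real\/} if it is inverted by conjugation by some involution. Part (a) of the next theorem is due to Malle, Saxl and Weigel~\cite{MSW}, and part (b) to Wagner~\cite{Wag}.

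\begin{thm}\label{msw}
{\rm(a)} Each simple group other than $U_3(3)$ has a generating pair consisting of a strongly real element and an involution.

{\rm(b)} No three involutions generate $U_3(3)$.
\end{thm}

We quote these three theorems, as Jones does, and prove his classification:

\begin{thm}[Jones]\label{main}
For each edge-transitive class $T$, the simple groups lying outside $\G(T)$ are, up to isomorphism, exactly those shown in Table~\ref{answer}.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
$T$ & Simple groups outside $\G(T)$\\
\hline\hline
$1$ & $L_3(q), U_3(q), L_4(2^e), U_4(2^e), U_4(3), U_5(2),$\\
& $A_6, A_7, M_{11}, M_{22}, M_{23}, McL$\\
\hline
$2,\ 2^*,\ 2^P$ & $U_3(3)$\\
\hline
$2\,{\rm ex},\ 2^*{\rm ex},\ 2^P{\rm ex}$ & $L_2(q), L_3(q), U_3(q), A_7$\\
\hline
$3$ & none\\
\hline
$4,\ 4^*,\ 4^P$ & none\\
\hline
$5,\ 5^*,\ 5^P$ & $L_2(q)$\\
\hline
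\end{tabular}
\caption{The classification.}
\label{answer}
\end{table}

The first and third rows are restatements of Theorems~\ref{regular} and~\ref{chiral}, and we add nothing to their proofs. The work in~\cite{Jon21}, and here, lies in the other four rows. Jones goes through the exceptions in those two theorems family by family. He uses explicit generators for small groups, character tables for the sporadic groups, Singer cycles and numerical estimates for $L_3(q)$ and $U_3(q)$, and a computer search for $U_4(3)$. Closely related to the last row is the theorem of Lucchini and Spiga~\cite{LS} that every simple group except $L_2(q)$ has a generating pair which no automorphism inverts. Their proof for $L_3(q)$ and $U_3(q)$ counts Singer subgroups and involutions in $\Aut G$, and treats three small groups by computer.

Our method is to construct several generating sets at once, so related that forbidden automorphisms for them would agree on a common set of generators. These automorphisms would then be equal, and one automorphism cannot do all that is required of it. For classes $2$, $3$ and $4$ this is Lemma~\ref{invlemma}, which deals simultaneously with all simple groups but $U_3(3)$. For class $5$ it is Lemma~\ref{rootlemma}, which for $L_3(q)$ and $U_3(q)$ needs only a few elements of order $4$. The only group for which we need to know the automorphisms is $A_7$, and the only one for which we need the maximal subgroups is $U_3(3)$.

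These two lemmas, and their application in \S\ref{dim3}, appear to be new. The following ideas come from~\cite{Jon21}: applying Theorem~\ref{msw}(a) to class $2$; passing from class $2$ to classes $3$ and $4$, and from class $2^P{\rm ex}$ to class $5$, by reusing generators; and studying $U_3(3)$ through its subgroup $L_2(7)$.

\section{Algebraic map theory}

We recall the standard description of maps by subgroups; see~\cite{JT}, for instance. The flags of a connected map $\M$ are permuted transitively by
\[\Gamma=\langle R_0,R_1,R_2\mid R_0^2=R_1^2=R_2^2=(R_0R_2)^2=1\rangle,\]
where $R_i$ changes the $i$-dimensional component of a flag. Taking the stabiliser $M$ of a flag gives a bijection between isomorphism classes of maps and conjugacy classes of subgroups of $\Gamma$, and $\Aut\M\cong N_\Gamma(M)/M$. The edges are the orbits of the four-group $E=\langle R_0,R_2\rangle$, so edge-transitivity means that $\Gamma=N_\Gamma(M)E$.

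The automorphisms of $E$ extend to automorphisms of $\Gamma$ fixing $R_1$. They induce Wilson's group $\Omega\cong S_3$ of operations on maps~\cite{Wil}, generated by duality and Petrie duality. These operations do not change $\Aut\M$.

\section{The edge-transitive classes}\label{classes}

The subgroups $N\le\Gamma$ with $\Gamma=NE$ form $14$ conjugacy classes, represented by the {\em parent groups\/} $N(T)$, and $\M$ belongs to $T$ when $N_\Gamma(M)$ is conjugate to $N(T)$. The orbits of $\Omega$ on the classes are the six rows of Table~\ref{answer}, so $\G(T)$ is constant along each row and we need consider only one class from each. Table~\ref{parents} gives generators for the six parent groups. By the Reidemeister--Schreier process, the relations shown there are defining relations. For this background see~\cite{GW,STW} and the account in~\cite{Jon16}.

\begin{table}[ht]
\centering\small
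\begin{tabular}{|c|l|l|l|l|}
\hline
$T$ & Generators of $N(T)$ & Images in $G$ & Relations & Forbidden\\
\hline\hline
$1$ & $R_0,R_1,R_2$ & $r_0,r_1,r_2$ & $r_i^2=(r_0r_2)^2=1$ & none\\
\hline
$2$ & $R_1,R_1^{R_0},R_2$ & $s_1,s_2,s_3$ & $s_i^2=1$ & $(s_2,s_1,s_3)$\\
\hline
$2^P{\rm ex}$ & $R_1R_2,R_0R_2$ & $s,t$ & $t^2=1$ & $(s^{-1},t)$\\
\hline
$3$ & $R_1,R_1^{R_0},R_1^{R_2},R_1^{R_0R_2}$ & $s_1,s_2,s_3,s_4$ & $s_i^2=1$ & $(s_2,s_1,s_4,s_3)$\\
&&&& $(s_3,s_4,s_1,s_2)$\\
&&&& $(s_4,s_3,s_2,s_1)$\\
\hline
$4$ & $R_1,R_1^{R_2},R_1^{R_0}R_2$ & $s_1,s_2,s$ & $s_i^2=1$ & $(s_2,s_1,s^{-1})$\\
\hline
$5$ & $R_1R_2,R_1^{R_0}R_2$ & $s,t$ & none & $(s^{-1},t^{-1})$\\
&&&& $(t,s)$\\
&&&& $(t^{-1},s^{-1})$\\
\hline
\end{tabular}
\caption{Parent groups. An automorphism of $G$ is {\em forbidden\/} if it sends the tuple in the third column to a tuple in the last.}
\label{parents}
\end{table}

The following criterion is known (compare~\cite[Condition~3.2]{STW}); we include the verification.

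\begin{prop}\label{criterion}
Let $T$ be a class in Table~\ref{parents}. Then $G\in\G(T)$ if and only if $G$ has a generating tuple which satisfies the relations for $T$ and admits no forbidden automorphism.
\end{prop}

\begin{pf}
Generating tuples satisfying the relations correspond to epimorphisms from $N=N(T)$ onto $G$. We need the kernel $M$ to satisfy $N_\Gamma(M)=N$. Since $\Gamma=NE$, this says that no element of $E\setminus N$ normalises $M$.

If $T\ne4$ then $N$ is normal in $\Gamma$. Representatives in $E$ of its non-trivial cosets act on its generators by the substitutions in the last column, and such an element normalises $M$ exactly when its substitution induces an automorphism of $G$. If $T=4$, the same applies to $R_2$, and no other element need be tested: if $N_\Gamma(M)$ contains $R_0$ or $R_0R_2$, then it contains $R_1^{R_0}=(R_1^{R_2})^{R_0R_2}$, and hence also $R_2$.
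\end{pf}

A simple group is not generated by two elements of order at most $2$. Thus Proposition~\ref{criterion} turns Theorems~\ref{regular} and~\ref{chiral} into the first and third rows of Table~\ref{answer}. The next two lemmas are the key to the other rows.

\begin{lemma}\label{invlemma}
Let $G=\langle x,c,d\rangle$, where $x$ is strongly real, $x^2\ne1$, and $c$ and $d$ are commuting involutions, possibly equal. Then $G\in\G(3)$. If $c=d$ then $G$ also lies in $\G(2)$ and $\G(4)$.
\end{lemma}

\begin{pf}
Choose an involution $a$ inverting $x$, and put $b=ax$. Since $x^2\ne1$, each of
\[(a,b)\qquad\hbox{and}\qquad(b,bab)\]
is a pair of non-commuting involutions with product $x$. Suppose that an automorphism $\alpha$ transposes the first pair, that an automorphism $\beta$ transposes the second, and that both send $(c,d)$ to $(d,c)$. Both invert $x$, so they agree on the generators $x,c,d$, and $\alpha=\beta$. But then $a=b^\alpha=b^\beta=bab$, which is false.

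Hence one of the two pairs, say $(s_1,s_2)$, has the property that no automorphism sends $(s_1,s_2,c,d)$ to $(s_2,s_1,d,c)$. Nor can an automorphism send the non-commuting elements $s_1,s_2$ to the commuting elements $c,d$ in either order. The generating tuple $(s_1,s_2,c,d)$ therefore puts $G$ in $\G(3)$. If $c=d$, the tuple $(s_1,s_2,c)$ puts $G$ in $\G(2)$ and, since $c^{-1}=c$, in $\G(4)$.
\end{pf}

\begin{lemma}\label{rootlemma}
Let $G=\langle x,z\rangle$ be a non-solvable group, where $z$ is an involution. Suppose that there are elements $y_1,\ldots,y_k\in G$, with $k$ odd, such that
\begin{equation}\label{roots}
y_1^2=\cdots=y_k^2=z\qquad\hbox{and}\qquad y_1y_2\cdots y_k=1.
\end{equation}
Then $G\in\G(5)$.
\end{lemma}

\begin{pf}
The triangle group of type $(2,4,4)$ is solvable, so $x$ and $xz$ do not both have order $4$. Replacing $x$ with $xz$ if necessary, we may assume that $x$ does not have order $4$. Each pair $(x,y_i)$ generates $G$, and its members have different orders. If $G\notin\G(5)$, then for each $i$ some automorphism $\alpha_i$ must therefore invert both $x$ and $y_i$.

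Every $\alpha_i$ inverts $x$ and fixes $y_i^2=z$, so they are all equal to a single automorphism $\alpha$. Now $y_i^\alpha=y_i^{-1}=y_iz$, and $z$ commutes with each $y_i$. Applying $\alpha$ to $y_1\cdots y_k=1$ gives $z^k=1$, which is impossible for odd $k$.
\end{pf}

\section{Simple groups other than $U_3(3)$}

\begin{thm}\label{generic}
Every simple group $G\not\cong U_3(3)$ lies in $\G(2)$, $\G(3)$ and $\G(4)$.
\end{thm}

\begin{pf}
By Theorem~\ref{msw}(a), $G=\langle x,c\rangle$ with $x$ strongly real and $c$ an involution. Here $x^2\ne1$ since $G$ is not solvable, so Lemma~\ref{invlemma} applies with $d=c$.
\end{pf}

This removes the need for the computer search in $U_4(3)$, as Jones had hoped. It also repairs a step in~\cite[\S7]{Jon21}, where $L_3(q)$ and $U_3(q)$ are placed in $\G(2)$ on the grounds that no automorphism inverts $x$ and fixes $c$. By Theorem~\ref{chiral}, in those groups there always is such an automorphism; Lemma~\ref{invlemma} allows for this.

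\begin{prop}\label{five}
Every simple group not isomorphic to $L_2(q)$, $L_3(q)$, $U_3(q)$ or $A_7$ lies in $\G(5)$.
\end{prop}

\begin{pf}
The generators $s,t$ given by Theorem~\ref{chiral} are not simultaneously inverted, and they have different orders since $s^2\ne1$.
\end{pf}

The next two sections consider class $5$ for the groups excluded here.

\section{$A_7$ and $L_2(q)$}

\begin{prop}\label{a7}
$A_7\in\G(5)$.
\end{prop}

\begin{pf}
Let $A_7$ act on $\mathbb Z_7$, and take $s:i\mapsto i+1$ and $t=(1,2,4)$. These elements have different orders. They generate a primitive group containing a $3$-cycle, so they generate $A_7$ by~\cite[Theorem~13.3]{Wie}. The elements of $\Aut A_7=S_7$ inverting $s$ have the form $i\mapsto m-i$. If one of them inverts $t$, it preserves $\{1,2,4\}$. Summing over this set gives $3m=0$, so $m=0$; but $-1\notin\{1,2,4\}$.
\end{pf}

The next result is due to Macbeath~\cite{Macb} and Singerman~\cite{Sin}. The proof uses the Lie product of two matrices, a classical device associated with J\o rgensen in the theory of Kleinian groups.

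\begin{prop}\label{l2}
Every generating pair of a simple group $L_2(q)$ is inverted by an automorphism. Hence $L_2(q)\notin\G(5)$.
\end{prop}

\begin{pf}
Lift the generators to $X,Y\in SL_2(q)$, and put $Z=XY-YX\ne0$. Then $Z$, $XZ$ and $YZ$ have trace $0$. A $2\times2$ matrix $A$ of trace $0$ has adjugate $\adj A=-A$, so
\[XZ=-\adj(XZ)=-(\adj Z)(\adj X)=ZX^{-1},\]
and likewise $YZ=ZY^{-1}$. The image of $Z$ is thus a non-zero subspace invariant under $X$ and $Y$. As $L_2(q)$ fixes no point of the projective line, $Z$ is invertible, and conjugation by $Z$ inverts $X$ and $Y$.
\end{pf}

\section{$L_3(q)$ and $U_3(q)$}\label{dim3}

Since $L_3(2)\cong L_2(7)$ and $U_3(2)$ is solvable, we take $q>2$.

\begin{lemma}\label{rootsexist}
Let $z$ be an involution in $G=L_3(q)$ or $U_3(q)$, where $q>2$. Then~\eqref{roots} has a solution in $G$ with $k$ odd.
\end{lemma}

\begin{pf}
Let $\hat G=SL_3(q)$ or $SU_3(q)$ respectively. The centre of $\hat G$ has odd order, and $G$ has a single class of involutions: they come from the matrices with eigenvalues $1,-1,-1$ if $q$ is odd, and from the transvections if $q$ is even. It is therefore enough to solve~\eqref{roots} for one involution in $\hat G$.

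If $q$ is odd, then $\hat G$ contains $SL_2(q)\cong SU_2(q)$, and hence a quaternion group $\langle i,j\rangle$ of order $8$. Take $(y_1,y_2,y_3)=(i,j,(ij)^{-1})$.

If $q$ is even, put $k=q-1$ in the linear case and $k=q+1$ in the unitary case, so that $k$ is odd and $k>1$. Let $a_1,\ldots,a_k$ be the $k$th roots of unity in $\F_q$ or $\F_{q^2}$ respectively, and define
\[y_i=\begin{pmatrix}1&a_i&\gamma\\0&1&a_i^{-1}\\0&0&1\end{pmatrix},\qquad
z=\begin{pmatrix}1&0&1\\0&1&0\\0&0&1\end{pmatrix}.\]
In the linear case take $\gamma=0$. In the unitary case choose $\gamma\in\F_{q^2}$ with $\gamma+\gamma^q=1$; since $a_i^{-1}=a_i^q$, each $y_i$ then preserves the Hermitian form $u_1v_3^q+u_2v_2^q+u_3v_1^q$. In both cases $y_i\in\hat G$ and $y_i^2=z$.

Since $\sum a_i=\sum a_i^{-1}=0$, the product $w=y_1\cdots y_k$ differs from the identity matrix at most in its top right entry. Thus $w^2=1$ and $w$ commutes with $y_k$. Replacing $y_k$ with $y_kw$ gives the required solution.
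\end{pf}

\begin{thm}\label{dim3thm}
If $G=L_3(q)$ with $q>2$, or $G=U_3(q)$ with $q>3$, then $G\in\G(5)$.
\end{thm}

\begin{pf}
By Theorem~\ref{msw}(a), $G$ has a generating pair containing an involution. Now apply Lemmas~\ref{rootsexist} and~\ref{rootlemma}.
\end{pf}

\section{$U_3(3)$}

\begin{thm}\label{u33}
The group $U_3(3)$ lies in $\G(3)$, $\G(4)$ and $\G(5)$, but not in $\G(2)$.
\end{thm}

\begin{pf}
Let $G=U_3(3)=SU_3(3)$. Theorem~\ref{msw}(b) shows that $G\notin\G(2)$.

By~\cite{ATLAS}, the maximal subgroups of $G$ of order divisible by $7$ are the conjugates of a subgroup $H\cong L_2(7)$. Write $H=\langle x,c\rangle$, where $x$, $c$ and $s=xc$ have orders $3$, $2$ and $7$. The element $x$ lies in a subgroup $S_3$ of $H$, so it is strongly real. The normaliser $N_G(\langle s\rangle)$ lies in a conjugate of $H$, so it has order $21$ and equals $N_H(\langle s\rangle)$. By Sylow's theorem, $H$ is therefore the only maximal subgroup containing $s$.

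The $(-1)$-eigenspace of $c$ is a non-degenerate Hermitian plane over $\F_9$, so six of its ten $1$-dimensional subspaces $\langle v\rangle$ are non-isotropic. Each of them gives an involution in $G$, fixing $v$ and negating $v^\perp$, which commutes with $c$ and is distinct from it. However, $C_H(c)$ is dihedral of order $8$, with only four involutions besides $c$. Hence some involution $d\in G\setminus H$ commutes with $c$.

Now $G=\langle x,c,d\rangle$, so $G\in\G(3)$ by Lemma~\ref{invlemma}. Also $G=\langle s,d\rangle$, so $G\in\G(5)$ by Lemmas~\ref{rootsexist} and~\ref{rootlemma}. Finally, an automorphism inverting $s$ must preserve $H$, so it cannot transpose $c\in H$ with $d\notin H$. The generating tuple $(c,d,s)$ therefore puts $G$ in $\G(4)$.
\end{pf}

Theorems~\ref{generic} and~\ref{u33} give the rows of Table~\ref{answer} for classes $2$, $3$ and $4$. Propositions~\ref{five}, \ref{a7} and~\ref{l2}, with Theorems~\ref{dim3thm} and~\ref{u33}, give the row for class $5$. The other two rows were obtained in \S\ref{classes}, so Theorem~\ref{main} is proved.

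\end{document}
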